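# Thermal properties and optimal Cramér–Rao relations of the harmonic oscillator with an energy-dependent potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the potential $V=\frac12(1+\gamma E^\nu)|x|^2$ with its modified scalar product, for all $\gamma<0$ and $\nu>0$. The spectrum saturates, so the Boltzmann sum over the bound states diverges. We first enclose the one-dimensional oscillator in a box and determine its partition function up to terms that vanish as the box grows. The specific heat has an ionization peak with a universal profile, which becomes a first-order transition at weak coupling. We then compute the Fisher parameter $F$ exactly in any dimension $D$. For every real state of level $n$, with variance $\Sigma$, we prove $D^2+3n(n+D)<F\Sigma<(2n+D)^2+8/(2n+D)$ and show that the constants are optimal.

**Keywords:** energy-dependent potential; partition function; Fisher parameter; Cramér–Rao relation

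## I. INTRODUCTION

When a potential depends on the energy, the conserved density is $|\psi|^2(1-\partial V/\partial E)$, as shown by Sazdjian [1] and by Formánek, Lombard and Mareš [2]. Lombard, Mareš and Volpe applied such potentials to confined systems [3].

Boumali, Dilmi, Hassanabadi and Zare [4] examined the consequences for the one-dimensional oscillator with $\nu=1,2$. They replaced the divergent partition function by finitely many levels plus one saturation term. They also approximated the Fisher parameter by a truncated series and checked the relation $F\Sigma\ge1$ graphically. Boumali and Labidi made a partly numerical study of the information measures of the Klein–Gordon oscillator [5]. Hamil et al. treated the thermodynamics of a Dunkl version with the opposite sign of the coupling, for which the spectrum does not saturate [6].

For $\nu=1$ the model is the Darboux III oscillator, whose spectrum contains a continuum above the saturation energy [7]. Its Shannon, Rényi and Tsallis entropies were studied in [8,9]. Baena-Jimenez, Ballesteros and Gutierrez-Sagredo obtained its position and momentum dispersions analytically in two dimensions [10]. For a different deformed oscillator, Boumali and Makhlouf stressed that a sum over bound states is not the canonical partition function when a continuum is present [11].

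Our aim is to replace the truncations of [4] by proved statements, valid for every $\gamma<0$ and $\nu>0$. We obtain:

1. the partition function in a box $[-L,L]$, in the form $AL^2+B\ln L+Z_0+o(1)$ with explicit coefficients;
2. the position, height and shape of the transition in the specific heat;
3. optimal two-sided Cramér–Rao relations for all levels in all dimensions.

To our knowledge these results are new, even for $\nu=1$. Section II recalls the eigensolutions. Section III treats the thermal properties, Sec. IV the Fisher parameter, and Sec. V concludes.

## II. HARMONIC OSCILLATOR WITH AN ENERGY-DEPENDENT FREQUENCY

### A. Eigensolutions and density

We set $\hbar=m=\omega=k_B=1$ and, as in [4], retain positive energies. The stationary equation in $D$ dimensions is

$$-\nabla^2\psi+\Omega(E)|x|^2\psi=2E\psi,\qquad \Omega(E)=1-(E/E_*)^\nu,\qquad E_*=|\gamma|^{-1/\nu}. \tag{1}$$

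We write

$$\lambda=\sqrt{\Omega}\quad(E<E_*),\qquad \kappa=\sqrt{-\Omega},\quad \epsilon=E/\kappa\quad(E>E_*). \tag{2}$$

The function $E/\lambda(E)$ increases from $0$ to $\infty$ on $(0,E_*)$. Each $n\ge0$ therefore gives exactly one level,

$$E_n=N\lambda(E_n),\qquad N=n+D/2. \tag{3}$$

Since $E_n\uparrow E_*$, the sum $\sum_ne^{-\beta E_n}$ diverges at every temperature.

The eigenfunctions are proportional to $h(y)$, where $y=\sqrt\lambda\,x$, $(-\nabla^2+|y|^2)h=2Nh$ and $\int h^2dy=1$. We take $h$ real, which is no restriction for $D=1$. The modified density is

$$\rho\,dx=\frac{h^2(y)\,(1+a|y|^2)}{1+aN}\,dy,\qquad a=\frac{\nu(1-\lambda^2)}{2N\lambda^2}. \tag{4}$$

A convenient measure of the modification is

$$u=\frac{aN}{1+aN}=\frac{\nu(1-\lambda^2)}{2\lambda^2+\nu(1-\lambda^2)}. \tag{5}$$

By (3), $|\gamma|=(1-\lambda^2)/(N\lambda)^\nu$. Hence, at fixed $n$, $u$ increases from $0$ to $1$ as $|\gamma|$ goes from $0$ to $\infty$.

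## III. THE THERMAL PROPERTIES OF THE 1D OSCILLATOR

### A. The levels in a box

Let $D=1$ and impose $\psi(\pm L)=0$, with $L\ge1$. Let $\mu_n(E)$ be the Dirichlet eigenvalues of $\frac12(-\partial_x^2+\Omega(E)x^2)$. They are continuous and nonincreasing in $E$, and $\mu_n(0)>0$. So $\mu_n(E)=E$ has one positive root $E_n(L)$, and

$$\mathcal N_L(E):=\#\{n:E_n(L)<E\}=\#\{n:\mu_n(E)<E\}.$$

The partition function and the specific heat are

$$Z_L(\beta)=\sum_ne^{-\beta E_n(L)}=\beta\int_0^\infty e^{-\beta E}\mathcal N_L(E)\,dE,\qquad C_L=\beta^2\partial_\beta^2\ln Z_L. \tag{6}$$

For $\nu=1$, $Z_L$ is the trace of the Boltzmann operator in the modified scalar product. We split the integral at $E_*$ and write $Z_L=Z_L^<+Z_L^>$.

For $E<E_*$, the min–max principle gives $\mu_n(E)\downarrow(n+\frac12)\lambda(E)$ as $L\to\infty$. Consequently

$$\mathcal N_L(E)\uparrow\mathcal N_\infty(E)=\#\{n:E_n<E\}\le \frac{E}{\lambda(E)}+\frac12. \tag{7}$$

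The right side is $O((E_*-E)^{-1/2})$, which is integrable. Dominated convergence gives, for $\operatorname{Re}\beta>0$,

$$Z_L^<\longrightarrow\sum_{n\ge0}\left(e^{-\beta E_n}-e^{-\beta E_*}\right). \tag{8}$$

### B. The levels above saturation

For $E>E_*$ the oscillator is inverted. The Gamma-function phase that appears below is familiar from the ordinary inverted oscillator [12]. We derive it together with a bound valid for all $E$ and $L$, because we must integrate down to $\kappa=0$.

With $y=\sqrt\kappa\,x$ and $Y=\sqrt\kappa\,L$, Eq. (1) becomes $\psi''+q\psi=0$, where $q=2\epsilon+y^2$. Its even and odd solutions are

$$\psi_b=y^{b-1/2}e^{-iy^2/2}M\!\left(\tfrac{b+i\epsilon}{2},b,iy^2\right),\qquad b=\tfrac12,\ \tfrac32,$$

where $M$ is Kummer's function. By Sturm's oscillation theorem, $\mathcal N_L(E)$ is the total number of zeros of these two real functions in $(0,Y)$.

We use the Liouville variables $S=\int_0^y\sqrt q$ and $w=q^{1/4}\psi_b$ [13]. Then

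$$w_{SS}+(1+r)w=0,\qquad r=q^{-3/4}(q^{-1/4})''=\left(\tfrac34y^2-\epsilon\right)q^{-3},$$

$$\int_0^\infty|r|\,dS\le\frac34\int_0^\infty q^{-3/2}dy=\frac{3}{8\epsilon}. \tag{9}$$

Put $w=P\sin\theta_b$ and $w_S=P\cos\theta_b$. These Prüfer variables satisfy

$$\partial_S\theta_b=1+r\sin^2\theta_b,\qquad \partial_S\ln P=-r\sin\theta_b\cos\theta_b,\qquad \theta_b(0)=\tfrac\pi2\left(\tfrac32-b\right).$$

It follows that

$$\theta_b(Y)=\theta_b(0)+S(Y)+\eta_b(Y),\qquad |\eta_b|\le\frac{3}{8\epsilon}.$$

As $Y\to\infty$, $P$ has a positive limit and $\eta_b$ has a limit $\eta_b^\infty$. The latter is continuous in $\epsilon$, because the part of (9) from $y>Y$ is at most $3/(8Y^2)$.

The angle crosses multiples of $\pi$ only upwards, so $\psi_b$ has $\lceil\theta_b(Y)/\pi\rceil-1$ zeros in $(0,Y)$. Let $\sigma(\theta)=\lceil\theta/\pi\rceil-\theta/\pi-\frac12$. This function has period $\pi$, mean zero and modulus at most $\frac12$. We obtain the exact formula

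$$\mathcal N_L=\frac{2S(Y)+\sum_b\eta_b(Y)}{\pi}-\frac12+\sum_b\sigma(\theta_b(Y)), \tag{10}$$

where

$$2S(Y)=Y\sqrt{Y^2+2\epsilon}+2\epsilon\operatorname{arsinh}\frac{Y}{\sqrt{2\epsilon}}=Y^2+\epsilon\ln\frac{2Y^2}{\epsilon}+\epsilon+o(1). \tag{11}$$

**Uniform bound.** We have $\ln4v^2\le2\operatorname{arsinh}v\le\ln(4+4v^2)$ for $v>0$. The exact expression in (11) then gives, for $L\ge1$,

$$\epsilon\ln\frac{2\kappa}{\epsilon}\le 2S(Y)-\kappa L^2-2\epsilon\ln L\le\epsilon+\epsilon\ln\left(4+\frac{2\kappa}{\epsilon}\right).$$

Inserting this in (10), we find

$$\left|\mathcal N_L-\frac{\kappa L^2+2\epsilon\ln L}{\pi}\right|\le R(E):=2+\frac1\epsilon+\epsilon\left(1+\left|\ln\frac\kappa\epsilon\right|\right). \tag{12}$$

The function $R$ does not depend on $L$. It is integrable at $E_*$ and grows at most polynomially at infinity.

**Limiting phase.** The large-argument expansion of $M$ [14, Eq. 13.7.2] gives

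$$\psi_b\propto y^{-1/2}\left[\cos\left(\frac{y^2}2+\epsilon\ln y-\frac{\pi b}4-\arg\Gamma\left(\tfrac{b+i\epsilon}2\right)\right)+o(1)\right].$$

Here $\arg\Gamma$ is the continuous branch that vanishes at $\epsilon=0$. Comparison with $w=P\sin\theta_b$ and (11) yields, modulo $\pi$,

$$\eta_b^\infty=\frac\epsilon2\ln\frac\epsilon2-\frac\epsilon2+\frac{\pi(b-1)}4-\arg\Gamma\left(\tfrac{b+i\epsilon}2\right).$$

Both sides are continuous in $\epsilon$. Both tend to zero as $\epsilon\to\infty$, by (9) and Stirling's formula. They are therefore equal. The duplication formula now gives

$$\sum_b\eta_b^\infty=\epsilon\ln\epsilon-\epsilon-\arg\Gamma(\tfrac12+i\epsilon).$$

Thus, for each $E>E_*$,

$$\mathcal N_L=\frac{\kappa L^2+2\epsilon\ln L+\epsilon\ln2\kappa-\arg\Gamma(\frac12+i\epsilon)}{\pi}-\frac12+\sum_b\sigma(\theta_b)+o(1). \tag{13}$$

### C. The partition function

We must show that the oscillating terms in (13) average out, that is,

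$$\int_{E_*}^\infty G(E)\,\sigma(\theta_b)\,dE\to0\qquad\text{for every }G\in L^1. \tag{14}$$

By (11), $\theta_b=\Phi_L(E)+\phi_b(E)+o(1)$ pointwise, where $\Phi_L=\frac12\kappa L^2+\epsilon\ln L$ and $\phi_b$ does not depend on $L$. For an integer $j\ne0$, dominated convergence gives

$$\int Ge^{2ij\theta_b}dE=\int\tilde Ge^{2ij\Phi_L}dE+o(1),\qquad \tilde G=Ge^{2ij\phi_b}.$$

We approximate $\tilde G$ in $L^1$ by a smooth function with compact support in $(E_*,\infty)$. On that support $\Phi_L'\ge cL^2$ for large $L$, with $c>0$, and $\Phi_L''=O(L^2)$. One integration by parts shows that the integral tends to zero.

Finally, $\sigma$ lies between two trigonometric polynomials of period $\pi$ whose means are arbitrarily small. This proves (14) for $G\ge0$, and hence for all $G$.

We now insert (13) in (6), using (12) for dominated convergence, and add (8). The remainder is analytic and locally bounded in $\operatorname{Re}\beta>0$, uniformly in $L$. By Vitali's theorem it tends to zero together with its $\beta$-derivatives.

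**Result 1.** *For all $\gamma<0$ and $\nu>0$, as $L\to\infty$,*

$$Z_L(\beta)=A(\beta)L^2+B(\beta)\ln L+Z_0(\beta)+o(1), \tag{15}$$

*locally uniformly in $\operatorname{Re}\beta>0$, where*

$$A=\frac\beta\pi\int_{E_*}^\infty\kappa\,e^{-\beta E}dE,\qquad B=\frac{2\beta}\pi\int_{E_*}^\infty\epsilon\,e^{-\beta E}dE, \tag{16}$$

$$Z_0=\sum_{n\ge0}\left(e^{-\beta E_n}-e^{-\beta E_*}\right)-\frac{e^{-\beta E_*}}2+\frac\beta\pi\int_{E_*}^\infty\left[\epsilon\ln2\kappa-\arg\Gamma(\tfrac12+i\epsilon)\right]e^{-\beta E}dE. \tag{17}$$

*The expansion may be differentiated any number of times in $\beta$.*

Put $z=\beta E_*$. The two cases of [4] follow from the substitutions $E=E_*(1+\kappa^2)$ and $E=E_*\cosh v$, respectively:

- **First case, $\nu=1$:** $\ A=e^{-z}/(2\sqrt{\pi z})$ and $B=2E_*(1+2z)A$.
- **Second case, $\nu=2$:** $\ A=K_1(z)/\pi$ and $B=2E_*zA$, where $K_1$ is the modified Bessel function.

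For general $\nu$, an integration by parts gives $A=\pi^{-1}\int_0^\infty e^{-z(1+\kappa^2)^{1/\nu}}d\kappa$. A rescaling of $\kappa$ and Watson's lemma then give, in the sector $|\arg z|\le\pi/4$,

$$A\sim\frac{\Gamma(1+\nu/2)}{\pi z^{\nu/2}}\quad(z\to0),\qquad A\sim\frac12\sqrt{\frac\nu{\pi z}}\,e^{-z}\quad(z\to\infty). \tag{18}$$

### D. The transition in the specific heat

The bound states compete with the term $AL^2$ when $z$ is of order $\ln L$. This regime requires the uniform bound (12).

Write $E=E_*(1+v)$, so that $\kappa$ depends only on $v$ and $\nu$. For $\operatorname{Re}z\ge1$, Eq. (12) gives

$$|Z_L^>-AL^2|\le K_\nu'\,|z|\,e^{-\operatorname{Re}z}\,(E_*+E_*^{-1})(1+|\ln E_*|+\ln L),$$

with a constant $K'_\nu$ that depends only on $\nu$. Suppose that $z\to\infty$ in the sector above, that $z$ and $E_*$ are $O(\ln L)$, and that $E_*$ is bounded below. Then (18) gives, uniformly,

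$$Z_L^>=\frac12\sqrt{\frac\nu{\pi z}}\,L^2e^{-z}\,(1+o(1)). \tag{19}$$

**Fixed coupling.** Let $\Delta=E_*-E_0$, and define $\beta_L>0$ by

$$\sqrt{\beta_L}\,e^{\beta_L\Delta}=\frac{L^2}2\sqrt{\frac\nu{\pi E_*}},\qquad\text{so that}\qquad \beta_L\Delta=2\ln L-\tfrac12\ln\ln L+O(1). \tag{20}$$

Take $\beta=\beta_L+\tau/\Delta$, with $\tau$ in a compact subset of $\mathbb C$. By (19), $e^{\beta E_0}Z_L^>\to e^{-\tau}$.

For $Z_L^<$, use the trial function $\cos(\pi x/2L)\,e^{-\lambda(E_0)x^2/2}$. It gives $\mu_0(E_0)\le E_0+O(L^{-2})$, whence

$$E_0\le E_0(L)=\mu_0(E_0(L))\le\mu_0(E_0)\le E_0+O(L^{-2}).$$

The ground state thus contributes $e^{-\beta E_0(L)}-e^{-\beta E_*}=e^{-\beta E_0}(1+o(1))$. By (7), all other levels together contribute at most

$$|\beta|\,e^{-E_1\operatorname{Re}\beta}\int_{E_1}^{E_*}\mathcal N_\infty\,dE=o\!\left(e^{-E_0\operatorname{Re}\beta}\right).$$

Therefore $e^{\beta E_0}Z_L\to1+e^{-\tau}$, locally uniformly in complex $\tau$. Derivatives converge as well, by Cauchy's formula.

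**Weak coupling.** Fix $\beta_c>0$, and let $E_*\to\infty$ with $L=e^{\beta_cE_*/2}$.

At fixed $E$ we have $(n+\frac12)\lambda(E)\le\mu_n(E)\le\mu_n(0)$, and both bounds tend to $n+\frac12$. On $E\le E_*/2$, Eq. (7) bounds $\mathcal N_L$ by $E(1-2^{-\nu})^{-1/2}+\frac12$. The interval $[E_*/2,E_*]$ contributes $O(E_*^2e^{-E_*\operatorname{Re}\beta/2})$. Dominated convergence and (19) give

$$Z_L=\frac{1+o(1)}{2\sinh(\beta/2)}+\frac12\sqrt{\frac\nu{\pi\beta E_*}}\;e^{(\beta_c-\beta)E_*}(1+o(1)), \tag{21}$$

locally uniformly in a complex neighbourhood of the positive axis. The first term dominates for $\operatorname{Re}\beta>\beta_c$ and the second for $\operatorname{Re}\beta<\beta_c$. Differentiating the logarithm in the two regimes above, we reach the following.

**Result 2.** *(a) At fixed $\gamma<0$, let $\beta=\beta_L+\tau/\Delta$ with $\tau$ real. As $L\to\infty$, the mean energy $\bar E$ and the specific heat satisfy*

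$$\bar E\to E_0+\frac{\Delta}{1+e^{\tau}},\qquad \frac{C_L}{(\ln L)^2}\to\frac1{\cosh^2(\tau/2)}. \tag{22}$$

*(b) As $\gamma\to0^-$ with $L=e^{\beta_cE_*/2}$, we have $E_*^{-1}\ln Z_L\to\max(\beta_c-\beta,0)$, and*

$$\left(\frac{\bar E}{E_*},\,C_L\right)\to\begin{cases}\left(0,\ \dfrac{(\beta/2)^2}{\sinh^2(\beta/2)}\right),&\beta>\beta_c,\\[2ex] \left(1,\ \dfrac12\right),&\beta<\beta_c.\end{cases} \tag{23}$$

### E. Results and discussions

- The saturating levels enter (17) through a convergent subtracted sum, so no cut-off quantum number is needed. The structure is analogous to the Beth–Uhlenbeck and Planck–Larkin formulas for gases and plasmas [15].
- At fixed temperature, $C_L\to\beta^2(\ln A)''$. This limit is exactly $\frac12$ for $\nu=1$. In general, by (18), it tends to $\frac12$ at low temperature and to $\nu/2$ at high temperature. The vanishing high-temperature specific heat of [4] comes from keeping finitely many terms.
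- The transition suggested in [4] has a precise counterpart, namely ionization. Its temperature, asymptotically $\Delta/(2\ln L)$, depends on the size of the system. The profile (22) is independent of $\gamma$ and $\nu$. Olendski found a peak of the same origin for a Robin wall in a weak field [16].
- In the limit (23) the transition is of first order, with latent heat asymptotic to $E_*$. The ordinary oscillator is recovered on its low-temperature side only.

## IV. THE FISHER PARAMETER AND THE CRAMÉR–RAO RELATION

### A. Fisher parameter

We return to the whole space, in any dimension $D$. Every state of level $n$ has parity $(-1)^n$, so its mean position is zero. We consider

$$F=\int\frac{|\nabla\rho|^2}{\rho}\,dx=4\int|\nabla\sqrt\rho|^2dx,\qquad \Sigma=\int|x|^2\rho\,dx.$$

Let $\langle\cdot\rangle$ denote the average with respect to $h^2dy$, and put $t=|y|^2$. Decompose $h$ into angular momenta $\ell=n-2k$, with weights $p_\ell\ge0$ summing to one. For $D=1$, $\ell\in\{0,1\}$ is the parity. With $\alpha=\ell+D/2-1$, the variable $t$ has the density

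$$\sum_\ell p_\ell\,\frac{k!}{\Gamma(k+\alpha+1)}\,t^\alpha e^{-t}L_k^\alpha(t)^2.$$

By the Laguerre recurrence, each component has mean $2k+\alpha+1=N$ and variance

$$(k+1)(k+\alpha+1)+k(k+\alpha)=\tfrac12(N^2+1-\alpha^2).$$

Hence

$$\langle t\rangle=N,\qquad\langle t^2\rangle=N^2+Ns,\qquad s=\sum_\ell p_\ell\,\frac{N^2+1-\alpha^2}{2N}. \tag{24}$$

Since $(D/2-1)^2\le\alpha^2\le(N-1)^2$,

$$1\le s\le\frac{n(n+D)+D}{2N}. \tag{25}$$

Let $f=1+at$. Equation (24) gives $\langle tf\rangle=(1+aN)(N+us)$. An integration by parts and the equation for $h$ give

$$\int|\nabla(h\sqrt f)|^2dy=-\int fh\nabla^2h\,dy+\left\langle\frac{|\nabla f|^2}{4f}\right\rangle=\langle f\,(2N-t)\rangle+aJ,$$

where $J=\langle at/(1+at)\rangle$. Dividing by $1+aN$ and restoring the scale, we obtain

$$F=4\lambda\left(N-us+\frac{uJ}N\right),\qquad \Sigma=\frac{N+us}{\lambda}. \tag{26}$$

To evaluate $J$, put $\zeta=1/a$. The polynomial $[L_k^\alpha(t)-L_k^\alpha(-\zeta)]/(t+\zeta)$ has degree less than $k$, so it is orthogonal to $L_k^\alpha$. Using this, Rodrigues' formula and $k$ integrations by parts, we find

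$$\int_0^\infty\frac{t^\alpha e^{-t}L_k^\alpha(t)^2}{t+\zeta}dt=L_k^\alpha(-\zeta)\int_0^\infty\frac{t^{k+\alpha}e^{-t}}{(t+\zeta)^{k+1}}dt.$$

The last integral is $\Gamma(k+\alpha+1)\,U(k+1,1-\alpha,\zeta)$, where $U$ is Tricomi's function [14, Eqs. 13.4.4 and 13.2.40]. Therefore

$$J=1-\zeta\sum_\ell p_\ell\,k!\,L_k^\alpha(-\zeta)\,U(k+1,1-\alpha,\zeta). \tag{27}$$

Equations (26) and (27) involve no expansion in $\gamma$. For a real state, $F=4\langle p^2\rangle$ when the momentum is computed from the normalized function $\sqrt f\,\psi$. The case $D=2$, $\nu=1$, $\ell=0$ of these formulas thus overlaps with the dispersion formulas of [10].

### B. Cramér–Rao relation

Jensen's inequality gives $J<u$. The Cauchy–Schwarz inequality gives

$$N^2=\langle t\rangle^2<\langle t/f\rangle\langle tf\rangle=\frac{JN(N+us)}{u}.$$

Both are strict because $a>0$ and $t$ is not constant. Together they read

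$$\frac{uN}{N+us}<J<u. \tag{28}$$

By (26), $F\Sigma=4(N^2-u^2s^2)+4uJ(N+us)/N$. Inserting (28), we obtain

$$F\Sigma=4N^2-4u^2(s^2-1)+\delta,\qquad 0<\delta<\frac{4u^3s}{N}\le8. \tag{29}$$

The last bound holds because $s\le N$ when $N\ge1$, by (24), while $s=1$ when $N=\frac12$.

For the lower bound, put $m=n(n+D)$, so that $4N^2=4m+D^2$. Then (25) gives

$$4(s^2-1)\le\frac{(m+D)^2-4N^2}{N^2}=m\left[1-\frac{(D-4)^2}{4N^2}\right]\le m.$$

For the upper bound, $s\mapsto-s^2+us/N$ decreases on $s\ge1$, because $u/N<2$. So $-4u^2(s^2-1)+\delta<4u^3/N$. This proves the following.

**Result 3.** *For every $D\ge1$, $\nu>0$, $\gamma<0$ and every real stationary state of level $n$,*

$$D^2+(4-u^2)\,n(n+D)<F\Sigma<(2n+D)^2+\frac{8u^3}{2n+D}. \tag{30}$$

*In particular,*

$$\boxed{\,D^2+3n(n+D)<F\Sigma<(2n+D)^2+\frac8{2n+D}\,} \tag{31}$$

The constants are optimal in the following senses.

- For the states of lowest angular momentum, $\ell\in\{0,1\}$, Eq. (24) gives $4(s^2-1)=n(n+D)+O(1)$. By (29), the lower bound in (30) is then attained up to an additive error that depends only on $D$.
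- At fixed $\gamma$, Eqs. (3) and (5) give $1-u=O(n^{-2})$. The same states therefore have $F\Sigma=3n(n+D)+O(1)$, so the factor $3$ in (31) cannot be increased for any $\gamma<0$. The constant $D^2$ is approached at $n=0$ as $\gamma\to0$.
- For $\ell=n$ we have $s=1$. As $\gamma\to-\infty$, both $u$ and $J$ tend to $1$, so $F\Sigma$ tends to the upper bound in (31). That bound is thus the best possible for every $n$ when $D\ge2$, and for $n=0,1$ when $D=1$.

### C. Results and discussions

- In one dimension, the relation $F\Sigma\ge1$ checked in [4] is replaced by
$$3n(n+1)+1<F\Sigma<(2n+1)^2+\frac{8}{2n+1}.$$
The Cramér–Rao bound for general central potentials, recalled in [17], involves only the angular quantum numbers and reduces to $D^2$ for $\ell=0$. The bound (31) grows quadratically for these states too.

- The ordinary oscillator has $F\Sigma=(2n+D)^2$. Any negative $\gamma$, however small, lowers this product by a factor tending to $3/4$ for highly excited states of lowest angular momentum.

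- The proof uses only $a>0$, so (31) holds for any energy dependence with $\Omega'(E_n)<0$. Divided by four, it also bounds the Heisenberg product $\langle x^2\rangle\langle p^2\rangle$ of the real eigenstates of the Darboux III oscillator, with momentum defined as after (27).

- The Fisher parameter saturates. For $D=1$ we have $s/N=\frac12+\frac3{8N^2}$. Also $\lambda\sim E_*/N$, $1-u\sim2\lambda^2/\nu$ and $E_n=E_*(1-\lambda^2)^{1/\nu}$. Equation (26) becomes
$$F=2E_*\left[1+\frac{E_*^2/\nu+2J-3/4+o(1)}{N^2}\right].$$
By (28), $\liminf J\ge\frac23$. So $F$ tends to $2E_*$ from above, and it cannot keep increasing with $n$ as the approximate formula of [4] suggests.

- For $0<\nu\le2$, $F$ is always below its ordinary value $4N$, whereas the approximation of [4] crosses that value at strong coupling. If $N\ge1$, then $J/N<1\le s$, and (26) gives $F<4\lambda N<4N$.

  It remains to treat $N=\frac12$. Here (28) gives $F<2\lambda(1-2u+4u^2)$, which settles $u\le\frac12$. For $u=(1+v)/2$ with $0<v<1$, Eq. (5) and $\nu\le2$ give $\lambda^2\le1-u$. Hence
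$$(F/2)^2<\tfrac12(1-v)(1+v+v^2)^2=\tfrac12\left[1+v(1-v)(1+v)^2-v^5\right]<1.$$

## V. CONCLUSION

We have determined the thermodynamics of the one-dimensional energy-dependent oscillator in a large box, including the states above saturation. Its partition function is given by (15), and its specific heat shows the ionization transition (22)–(23). In any dimension, the Fisher parameter is given by (26)–(27), and the Cramér–Rao product obeys the optimal relations (31). These results hold for all $\gamma<0$ and $\nu>0$. We have not treated the thermal problem for $D\ge2$ or the Shannon entropy; for the latter we refer to [8].
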